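\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The truncated moment problem on parallel lines]
{A short solution of the truncated moment problem on parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zalar's solution to the truncated moment problem (TMP)
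of degree $2k$ on three parallel lines, including the number of atoms. The
Lagrange polynomials of the lines and one orthogonal projection split the problem
into univariate problems, one for each line. This also turns the solvability
conditions into a rank test which is symmetric in the lines. The same argument
proves the theorems of Fialkow and Zalar on two lines and, without induction,
Zalar's sufficient condition for $n$ lines. Only linear algebra is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta=(\beta_{a,b})_{a,b\in\ZZ_+,\,a+b\le 2k}$ be a real sequence with
$\beta_{0,0}>0$, and let $K\subseteq\RR^2$ be closed. A positive Borel measure
$\mu$ on $K$ is a \textbf{$K$--representing measure} for $\beta$ if
\[
  \beta_{a,b}=\int_K x^ay^b\,d\mu\qquad\text{whenever } a+b\le 2k .
\]
The \textbf{truncated moment problem (TMP)} on $K$ is to decide whether there is
such a measure.

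Write $\RR[x]_d$ and $\RR[x,y]_d$ for the spaces of polynomials of total degree at
most $d$. The \textbf{Riesz functional} $L:\RR[x,y]_{2k}\to\RR$ is given by
$L(x^ay^b)=\beta_{a,b}$, and the \textbf{moment matrix} $M_k$ is the matrix of the
form $(f,g)\mapsto L(fg)$ in the monomial basis of $\RR[x,y]_k$. Polynomials in
its kernel are called \textbf{column relations}. The matrix $M_k$ is
\textbf{recursively generated (rg)} if every multiple of a column relation that
has degree at most $k$ is again a column relation. If $\mu$ represents $\beta$,
then the column relations are the elements of $\RR[x,y]_k$ that vanish
$\mu$--a.e., and $M_k$ is positive semidefinite (psd) and rg.

Fialkow \cite{Fia15} solved the TMP on two parallel lines by means of the flat
extension theorem \cite{CF96}, and Yoo \cite{Yoo17} studied three parallel lines
in degree six. Zalar \cite{Zal22} reproved the result on two lines using the
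truncated Hamburger moment problem \cite{CF91}, solved the TMP on three lines in
every even degree $2k\ge6$, and found a sufficient condition for $n$ lines. His
method is to remove one line at a time. For three lines this leaves a problem on
two lines with two unknown moments, which is settled by a case analysis with
generalized Schur complements. For $n$ lines it leads to an induction. Other
reducible cubics were later treated by removing a line in \cite{YZ24,YZ25}. A
different approach to cubics, through the algebraic geometry of nonnegative
polynomials, is developed in \cite{BBS24,KZ25}.

The main contribution of this article is a short proof of the solution on three
lines \cite[Theorem 4.2]{Zal22}. Let $e_1,e_2,e_3$ be the quadratic polynomials in
$y$ such that $e_i$ is $1$ on the $i$th line and $0$ on the other two, and let
$H_i=(L(e_ix^{a+b}))_{a,b=0}^{k-1}$. Assume that $L$ annihilates the polynomials
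vanishing on the lines. We show in Theorem \ref{thm:three} that a representing
measure on the lines exists if and only if $M_k,H_1,H_2,H_3$ are psd and
\[
  \text{some $H_i$ is invertible}\qquad\text{or}\qquad
  \Rank M_k\le\Rank H_1+\Rank H_2+\Rank H_3 .
\]
We then check directly that this test is equivalent to the conditions of
\cite{Zal22}. The results on two and on $n$ lines (Theorems \ref{thm:two} and
\ref{thm:n}) come from the same proposition as the result on three lines, and none
of the three is used to prove another.

The idea is to treat all lines at once. On a union of $n$ lines, the spaces
$e_i\RR[x]_{k-1}$ are mutually orthogonal, and only one more function, $x^k$, has
to be taken into account. After subtracting from $x^k$ its projection on these
spaces, we are left with a single number $\delta\ge0$, the squared norm of the
remainder. It must be shared among the lines, and a line can take a positive share
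exactly when its matrix $H_i$ is invertible. For three lines one moment needed in
this argument is missing from $\beta$, and a $2\times2$ matrix completion supplies
it.

Several ingredients are known. Zagorodnyuk \cite[Proposition 1]{Zag17} separates
parallel lines by inverting a Vandermonde matrix, which amounts to using the
$e_i$. He works with rectangular data, where all moments of each line are
determined and there is nothing to share. From \cite{Zal22} we take the auxiliary
matrix $N$, the use of a completion of minimal rank, and the device of moving a
Schur complement to a line with an invertible Hankel matrix. What is new is the
simultaneous splitting in Proposition \ref{prop:split} and the resulting rank test
for three lines.

\subsection{Reader's guide}
Section \ref{sec:prelim} contains the notation and two standard facts, with
proofs. Section \ref{sec:split} contains the splitting argument. It is applied to
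two, three and $n$ lines in Sections \ref{sec:two}, \ref{sec:three} and
\ref{sec:n}, which can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Positive semidefinite forms}
Let $\langle\cdot,\cdot\rangle$ be a psd symmetric bilinear form on a
finite-dimensional real space $V$. For a subspace $W$, let $\rk W$ be the rank of
the form restricted to $W$. Call $f$ \textbf{null} if $\langle f,f\rangle=0$. By
the Cauchy--Schwarz inequality, null vectors are orthogonal to $V$, and $V$ modulo
the null vectors is a Euclidean space. So every $f\in V$ has a \textbf{projection}
on $W$, i.e., an element $g\in W$ with $f-g\perp W$. We have
$\rk(W+\RR f)=\rk W$ if $f-g$ is null, and $\rk(W+\RR f)=\rk W+1$ otherwise. The
former holds as soon as $f+W$ contains a null vector. If $G$ is the Gram matrix of
a basis of $W$ and $z$ lists the inner products of $f$ with this basis, then
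\begin{equation}\label{eq:pinv}
  \langle g,g\rangle=z^TG^\dagger z ,
\end{equation}
where $G^\dagger$ is the Moore--Penrose inverse. Indeed, the coordinate vector
$\xi$ of $g$ satisfies $G\xi=z$, and $G=GG^\dagger G$.

The next lemma is the simplest case of a completion theorem of Dancis
\cite{Dan92}.

\begin{lemma}\label{lem:completion}
Let a symmetric bilinear form on $V=Z\oplus\RR f_1\oplus\RR f_2$ be given, except
for the value $\langle f_1,f_2\rangle$. If it is psd on $Z\oplus\RR f_1$ and on
$Z\oplus\RR f_2$, then this value can be chosen so that the form is psd on $V$ and
\[
  \rk V=\max\{\rk(Z\oplus\RR f_1),\ \rk(Z\oplus\RR f_2)\}.
\]
\end{lemma}

\begin{proof}
Subtracting projections on $Z$, we may assume that $f_1,f_2\perp Z$; this only
shifts the free value by a constant. Let $s_i=\langle f_i,f_i\rangle$ and choose
$\langle f_1,f_2\rangle=\sqrt{s_1s_2}$. The Gram matrix of $f_1,f_2$ is then psd,
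of rank $0$ if $s_1=s_2=0$ and of rank $1$ otherwise.
\end{proof}

\subsection{The truncated Hamburger moment problem}
We need one direction of the univariate solution \cite[Theorem 3.9]{CF91}. We
include the usual operator proof, which also covers the zero measure.

\begin{theorem}\label{thm:hamburger}
Let $\ell:\RR[x]_{2k}\to\RR$ be linear, let $A=(\ell(x^{a+b}))_{a,b=0}^k$ be psd,
and let $H$ be its leading $k\times k$ block. If $H$ is invertible or
$\Rank A=\Rank H$, then $\ell$ is integration against a $(\Rank A)$--atomic
positive measure on $\RR$.
\end{theorem}

\begin{proof}
Let $\cH$ be $\RR[x]_k$ modulo the null vectors of the form $\ell(fg)$, and let
$D\subseteq\cH$ be the image of $\RR[x]_{k-1}$. If $f\in\RR[x]_{k-1}$ is null,
then so is $xf$. Indeed, either $H$ is invertible and $f=0$, or $D=\cH$ and
$\langle xf,g\rangle=\langle f,xg\rangle=0$ for all $g\in\RR[x]_{k-1}$. Thus
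$T[f]=[xf]$ defines a symmetric map $D\to\cH$, which we extend to a symmetric
operator on $\cH$. Since $T^a[1]=[x^a]$ for $a\le k$, we get
$\ell(x^j)=\langle T^j[1],[1]\rangle$ for $j\le2k$. Diagonalizing $T$ gives a
measure with at most $\dim\cH=\Rank A$ atoms. There cannot be fewer, since each
atom contributes a matrix of rank one to $A$.
\end{proof}

\subsection{Polynomials on parallel lines}
From now on $2\le n\le k$, the numbers $\alpha_1,\ldots,\alpha_n\in\RR$ are
distinct, and
\[
  p=\prod_{i=1}^n(y-\alpha_i),\qquad K=\{(x,y)\in\RR^2\colon p(y)=0\},\qquad
  e_i=\prod_{j\ne i}\frac{y-\alpha_j}{\alpha_i-\alpha_j}.
\]
The algebra $\cA=\RR[x,y]/(p)$ of polynomial functions on $K$ has the basis
$x^ay^b$, $b<n$. In $\cA$ the element $e_i$ is the indicator function of the $i$th
line, so
\[
  e_i^2=e_i,\qquad e_ie_j=0\quad(i\ne j),\qquad e_1+\cdots+e_n=1 .
\]
Division by $p$ does not raise the total degree. Hence the image $\cA_d$ of
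$\RR[x,y]_d$ has the basis $x^ay^b$ with $b<n$ and $a+b\le d$, and $L$ induces a
functional on $\cA_{2k}$ if and only if
\begin{equation}\label{eq:R}
  L(x^ay^bp)=0\qquad\text{whenever } a+b\le 2k-n .
\end{equation}
These relations are necessary for a $K$--representing measure. They also hold if
$M_k$ is rg and $p$ is a column relation, since each $x^ay^b$ in \eqref{eq:R} is a
product of monomials of degrees at most $k-n$ and $k$. When \eqref{eq:R} holds,
$M_k$ is the Gram matrix of a spanning set of $\cA_k$. So $M_k$ is psd if and only
if the form $L(fg)$ is psd on $\cA_k$, and the two have the same rank.

We will work in the following subspaces of $\cA$:
\begin{gather*}
  W=\bigoplus_{i=1}^n e_i\RR[x]_{k-1}=\Span\{x^ay^b\colon a<k,\ b<n\},\qquad
  V=W\oplus\RR x^k,\\
  E=\Big(\bigoplus_{i=1}^n e_i\RR[x]_{2k-1}\Big)\oplus\RR x^{2k}.
\end{gather*}
Note that $\cA_k\subseteq V$, that $\cA_{2k}\subseteq E$, and that products of two
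elements of $V$ lie in $E$. Since $y$ is bounded on $K$, each element of $E$ is
dominated by a multiple of $1+x^{2k}$. Therefore \emph{integration against a
$K$--representing measure extends $L$ to $E$.}

\section{Splitting the moments between the lines}\label{sec:split}

Let $\Lambda:E\to\RR$ be linear. Put $\langle f,g\rangle=\Lambda(fg)$ for
$f,g\in V$, and
\[
  H_i=\big(\Lambda(e_ix^{a+b})\big)_{a,b=0}^{k-1},\qquad i=1,\ldots,n .
\]
The summands $e_i\RR[x]_{k-1}$ of $W$ are mutually orthogonal, so the form on $W$
has the Gram matrix $H_1\oplus\cdots\oplus H_n$.

\begin{proposition}\label{prop:split}
The following statements are equivalent:
\begin{enumerate}
\item $\Lambda$ is integration against a positive measure on $K$.
\item $\Lambda$ is integration against a $(\rk V)$--atomic positive measure on $K$.
\item The form is psd on $V$, and some $H_i$ is invertible or $\rk V=\rk W$.
\end{enumerate}
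\end{proposition}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. Let $\mu$ be the measure. The form is clearly psd. If all
$H_i$ are singular, there are nonzero $f_i\in\RR[x]_{k-1}$ with $e_if_i=0$
$\mu$--a.e. Let $q_i\in\RR[x]$ be a monic multiple of $f_i$ of degree $k$. Then
$\sum_ie_iq_i$ is a null vector in $x^k+W$, so $\rk V=\rk W$.

$(3)\Rightarrow(2)$. Let $g$ be a projection of $x^k$ on $W$, and put
\begin{equation}\label{eq:delta}
  q=x^k-g,\qquad \delta=\langle q,q\rangle\ge0 .
\end{equation}
Then $q=\sum_ie_iq_i$ with $q_i\in\RR[x]$ monic of degree $k$. If $\delta=0$, let
$\delta_1=\cdots=\delta_n=0$. If $\delta>0$, then $\rk V>\rk W$, so some $H_j$ is
invertible; let $\delta_j=\delta$ and $\delta_i=0$ for $i\ne j$. Define linear
functionals $\ell_i$ on $\RR[x]_{2k}$ by
\[
  \ell_i(f)=\Lambda(e_if)\quad\text{for } f\in\RR[x]_{2k-1},\qquad
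  \ell_i(q_i^2)=\delta_i .
\]
For $f\in\RR[x]_{k-1}$ we have $\ell_i(q_if)=\langle q,e_if\rangle=0$. So the form
of $\ell_i$ has the matrix $H_i\oplus(\delta_i)$ in the basis
$1,x,\ldots,x^{k-1},q_i$. By Theorem \ref{thm:hamburger}, $\ell_i$ is represented
by a measure with $\Rank(H_i\oplus(\delta_i))$ atoms. Place this measure on the
line $y=\alpha_i$, and let $\mu$ be the sum over $i$. Then $\mu$ has $\rk V$
atoms. It represents $\Lambda$ on each $e_i\RR[x]_{2k-1}$, and
$\int q^2\,d\mu=\sum_i\delta_i=\Lambda(q^2)$. These spaces and $q^2$ span $E$, so
$\mu$ represents $\Lambda$.
\end{proof}

\section{The TMP on two parallel lines}\label{sec:two}

Let $n=2$. Then $V=\cA_k$ and $E=\cA_{2k}$, so no moment is missing. Let $M$ and
$N$ be the principal submatrices of $M_k$ indexed by the monomial bases of $V$ and
$W$. Put $A_1=(\beta_{a+b,0})_{a,b=0}^{k-1}$ and
$B_1=(\beta_{a+b,1})_{a,b=0}^{k-1}$. For $\Lambda=L$ we have
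\[
  (\alpha_2-\alpha_1)H_1=\alpha_2A_1-B_1,\qquad
  (\alpha_2-\alpha_1)H_2=B_1-\alpha_1A_1 .
\]

\begin{theorem}[{\cite{Fia15}, \cite[Theorem 3.1]{Zal22}}]\label{thm:two}
For $n=2$ and $k\ge2$ the following statements are equivalent:
\begin{enumerate}
\item $\beta$ has a $K$--representing measure.
\item $\beta$ has a $(\Rank M_k)$--atomic $K$--representing measure.
\item $M_k$ is psd and rg, and $p$ is a column relation.
\item The relations \eqref{eq:R} hold, $M$ is psd, and $\alpha_2A_1-B_1$ is
invertible, or $B_1-\alpha_1A_1$ is invertible, or $\Rank M=\Rank N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1), (2) and (4) is Proposition \ref{prop:split} for
$\Lambda=L$, and $(1)\Rightarrow(3)$ is clear. Assume (3). Then \eqref{eq:R} holds
and $M$ is psd. If $H_1$ and $H_2$ are singular, there are column relations
$e_1f_1$ and $e_2f_2$ with $0\ne f_i\in\RR[x]_{k-1}$. Since $M_k$ is rg, we may
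take both $f_i$ monic of degree $k-1$. The column relation
\[
  e_1f_1+e_2f_2=x^{k-1}+e_1(f_1-x^{k-1})+e_2(f_2-x^{k-1})
\]
has degree $k-1$, so its product with $x$ is also a column relation. This product
lies in $x^k+W$. Hence $\Rank M=\Rank N$, and (4) holds.
\end{proof}

Under \eqref{eq:R} we have $\Rank N=\Rank H_1+\Rank H_2$. So the last requirement
in (4) is automatic if $\Rank N\ge2k-1$, which is \cite[Corollary 3.2]{Zal22}.

\section{The TMP on three parallel lines}\label{sec:three}

Let $n=3$. For $f\in\RR[y]$ of degree at most $2$ put
$H(f)=(L(fx^{a+b}))_{a,b=0}^{k-1}$, and let $H_i=H(e_i)$. Products of two elements
of $W$ lie in $\cA_{2k}$, because $\deg(e_ix^{2k-2})=2k$. So we can form the
$3k\times3k$ matrix $N=(L(fg))$, where $f$ and $g$ run through the monomial basis
of $W$ and $fg$ is reduced modulo $p$. A change of basis shows that
\begin{equation}\label{eq:N}
  N\ \text{ is congruent to }\ H_1\oplus H_2\oplus H_3 .
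\end{equation}

The remaining notation is needed only to state the conditions of \cite{Zal22}. As
there, we translate $y$ so that $\alpha_1=0$. This preserves \eqref{eq:R}, the
matrices $H_i$ and the existence of $r$--atomic representing measures, and it
replaces $M_k$ and $N$ by congruent matrices. Let
\[
  w=e_2+e_3=\frac{(\alpha_2+\alpha_3)y-y^2}{\alpha_2\alpha_3},\qquad
  h=\big(L(wx^{k+a})\big)_{a=0}^{k-2},\qquad c=(\beta_{k+a,1})_{a=0}^{k-2}.
\]
For a vector $v\in\RR^{k-1}$ satisfying
\begin{equation}\label{eq:v}
  \big(\alpha_3H(w)-H(y)\big)\begin{pmatrix}v\\1\end{pmatrix}=0
\end{equation}
define
\begin{gather*}
  t'=\frac{c^Tv-\alpha_3h^Tv+\beta_{2k-1,1}}{\alpha_3},\qquad
  h'=\begin{pmatrix}h\\t'\end{pmatrix},\qquad
  z=\begin{pmatrix}h'\\c\\\beta_{2k-1,1}\end{pmatrix},\qquad
  G=\begin{pmatrix}H(w)&H(y)\\H(y)&H(y^2)\end{pmatrix},\\
  u'=z^TG^\dagger z,\qquad
  A_\gamma=(\beta_{a+b,0})_{a,b=0}^k-\begin{pmatrix}H(w)&h'\\(h')^T&u'\end{pmatrix}.
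\end{gather*}

\begin{theorem}\label{thm:three}
For $n=3$ and $k\ge3$ the following statements are equivalent:
\begin{enumerate}
\item $\beta$ has a $K$--representing measure.
\item The relations \eqref{eq:R} hold, $M_k$ and $N$ are psd, and some $H_i$ is
invertible or $\Rank M_k\le\Rank N$.
\item The relations \eqref{eq:R} hold, $M_k$ and $N$ are psd, and one of the
following holds:
  \begin{enumerate}
  \item $H(y)-\alpha_2H(w)$ is invertible.
  \item $\alpha_3H(w)-H(y)$ is invertible.
  \item Both are singular and, for some (equivalently, every) solution $v$ of
  \eqref{eq:v}, the matrix $A_\gamma$ is invertible or has the same rank as its
  leading $k\times k$ block.
  \end{enumerate}
\end{enumerate}
In this case the least number of atoms of a $K$--representing measure is
$\Rank M_k$ if $\Rank N\le\Rank M_k$, and $\Rank M_k+1$ otherwise.
\end{theorem}

\begin{corollary}[{\cite[Corollary 4.3]{Zal22}}]\label{cor:pure}
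Assume that \eqref{eq:R} holds and that the form $L(fg)$ is positive definite on
$\cA_k$. Then $\beta$ has a $K$--representing measure if and only if $N$ is psd,
and in that case it has one with $\Rank M_k=3k$ atoms.
\end{corollary}

\begin{remark}
The equivalence $(1)\Leftrightarrow(3)$, together with the existence of a measure
with the stated number of atoms, is \cite[Theorem 4.2]{Zal22}. Our $H(w)$, $H(y)$,
$H(y^2)$ and $c$ are denoted there by $\widetilde B_{00}$, $\widehat A_{01}$,
$\widetilde A_{11}$ and $\widehat a_{01}$. We have corrected three misprints in
that statement, following its proof and examples: the moment recursion is
\eqref{eq:R}, the vector $v$ has $k-1$ entries, and $A_\gamma(k)$ is the leading
$k\times k$ block. No ordering of the $\alpha_i$ is needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Each of the statements implies \eqref{eq:R}, so we assume it. Let $Z$ be spanned
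by the basis monomials of $W$ other than $x^{k-1}y^2$. Then
\[
  \cA_k=Z\oplus\RR x^k,\qquad W=Z\oplus\RR x^{k-1}y^2,\qquad
  E=\cA_{2k}\oplus\RR x^{2k-1}y^2 .
\]
The form is determined by $L$ on $\cA_k$ and on $W$, where its ranks are
$\Rank M_k$ and $\Rank N$. Extending $L$ to $E$ means choosing the one remaining
value $\langle x^k,x^{k-1}y^2\rangle$. So if $M_k$ and $N$ are psd, Lemma
\ref{lem:completion} gives an extension $\Lambda$ whose form is psd on $V$ and
satisfies
\begin{equation}\label{eq:max}
  \rk V=\max\{\Rank M_k,\Rank N\}.
\end{equation}

$(1)\Rightarrow(2)$. Extend $L$ to $E$ by integration. By Proposition
\ref{prop:split}, the form is psd on $V$, so $M_k$ and $N$ are psd. Moreover, some
$H_i$ is invertible or $\Rank M_k\le\rk V=\rk W=\Rank N$.

$(2)\Rightarrow(1)$. By \eqref{eq:max}, the extension $\Lambda$ satisfies
statement (3) of Proposition \ref{prop:split}. So there is a $K$--representing
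measure with $\max\{\Rank M_k,\Rank N\}$ atoms. No such measure $\mu$ has fewer,
since $M_k$ and $N$ are Gram matrices in $L^2(\mu)$. Also
$\Rank N\le\rk Z+1\le\Rank M_k+1$, which gives the last assertion of the theorem.

$(2)\Leftrightarrow(3)$. Assume that $M_k$ and $N$ are psd. We have
\[
  y-\alpha_2w=(\alpha_3-\alpha_2)e_3,\qquad \alpha_3w-y=(\alpha_3-\alpha_2)e_2 ,
\]
so (a) and (b) say that $H_3$ and $H_2$, respectively, are invertible. Suppose
that both are singular. Take $\Lambda$ as in \eqref{eq:max} and $g,q,\delta$ as in
\eqref{eq:delta}. Then $\delta=0$ if and only if $\Rank M_k\le\Rank N$. We must
show that (c) holds if and only if $H_1$ is invertible or $\delta=0$.

Solutions $v$ of \eqref{eq:v} correspond to the polynomials
$f=x^{k-1}+\sum_{a=0}^{k-2}v_ax^a$ with $e_2f$ null. Such polynomials exist:
$H_2$ is singular, and if $e_2f$ is null with $\deg f\le k-2$, then
$\langle e_2xf,e_2xf\rangle=\langle e_2f,x^2f\rangle=0$, so the degree can be
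raised. For every solution $v$,
\[
  0=\langle(\alpha_3w-y)f,x^k\rangle
   =\alpha_3h^Tv+\alpha_3\Lambda(wx^{2k-1})-c^Tv-\beta_{2k-1,1},
\]
that is, $t'=\Lambda(wx^{2k-1})$.

Since $w^2=w$ and $wy=y$ on $K$, the matrix $G$ is the Gram matrix of the basis
$wx^a$, $yx^a$ ($a<k$) of $wW$, and $z$ lists the inner products of $x^k$ with
this basis. The element $wg$ is a projection of $x^k$ on $wW$, because
$x^k-wg=q+e_1g$. By \eqref{eq:pinv}, $u'=\langle wg,wg\rangle$. So the last
diagonal entry of $A_\gamma$ is $\beta_{2k,0}-u'=\langle x^k-wg,x^k-wg\rangle$,
while its other entries are $\Lambda(e_1x^{a+b})$. Therefore $A_\gamma$ is the Gram
matrix of
\[
  e_1,\ e_1x,\ \ldots,\ e_1x^{k-1},\ q+e_1g .
\]
It has the leading block $H_1$ and is congruent to $H_1\oplus(\delta)$. Hence (c)
holds if and only if $H_1$ is invertible or $\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
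We have $3k\ge\Rank N\ge\rk Z=3k-1$. By \eqref{eq:N} some $H_i$ is invertible, and
Theorem \ref{thm:three} applies.
\end{proof}

The following example shows the role of the two alternatives in statement (2).

\begin{example}
Let $k=3$ and let $K$ be given by $y^3=y$. Put unit masses at the six points of
$\{0,1\}\times\{-1,0,1\}$. Each $H_i$ has rank $2$, and $\Rank M_3=\Rank N=6$. Now
increase $\beta_{6,0}$. This keeps $M_3$ psd and changes neither \eqref{eq:R} nor
$N$, but it destroys the column relation $x^2(x-1)$. So $\Rank M_3=7$, and there
is no $K$--representing measure.

If we start with a seventh mass at $(2,0)$, as in \cite[Example 4.11]{Zal22}, then
$\Rank M_3=\Rank N=7$ and the matrix $H_i$ of the line $y=0$ is invertible. After
any increase of $\beta_{6,0}$ a $K$--representing measure still exists, and the
least number of atoms is $8$.
\end{example}

\section{The TMP on $n$ parallel lines}\label{sec:n}

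Let $2\le n\le k$ and assume \eqref{eq:R}. The extensions of $L$ to $E$ are
parametrized by the vector $t\in\RR^{\binom{n-1}{2}}$ of their values on the
monomials
\[
  x^ay^b,\qquad 2\le b\le n-1,\quad 2k+1-b\le a\le 2k-1 .
\]
Let $S(t)$ and $N(t)$ be the resulting Gram matrices of the monomial bases of $V$
and $W$, and let $H_i(t)$ be the matrices of Section \ref{sec:split}. Up to the
order of the basis, $S(t)$ is the linear matrix function of
\cite[Section 5]{Zal22}, where the relations \eqref{eq:R} are expressed as column
relations. The last sentence of the next theorem contains
\cite[Theorem 5.1]{Zal22}.

\begin{theorem}\label{thm:n}
Assume \eqref{eq:R}. Then $\beta$ has a $K$--representing measure if and only if
there is a $t$ such that $S(t)$ is psd, and some $H_i(t)$ is invertible or
$\Rank S(t)=\Rank N(t)$. In particular, if $S(t)$ is positive definite for some
$t$, then $\beta$ has an $(nk+1)$--atomic $K$--representing measure.
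\end{theorem}

\begin{proof}
A measure on $K$ represents $\beta$ if and only if it represents some extension of
$L$ to $E$, so Proposition \ref{prop:split} gives the equivalence. If $S(t)$ is
positive definite, then so is every $H_i(t)$, and $\rk V=\dim V=nk+1$.
\end{proof}

\end{document}
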